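\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{Exact Tails of Fleming--Viot Processes:\\ The Exponent $\log_2N$ and an Integral Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact tail of the stationary distribution of a Fleming--Viot process on the half-line, for every number $N$ of particles and a general drift towards the origin. The density of one particle is asymptotic to the product of three factors: the speed density, the mean lifetime raised to the power $\log_2N$, and a continuous log-periodic function of the mean lifetime. For Brownian particles this gives a Kolmogorov--Erd\H os integral test, whose threshold depends on $N$. We also solve explicitly the equation $X\stackrel{d}{=}AX+B$ associated with two Brownian particles.
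\end{abstract}

\noindent\emph{Keywords:} tail estimates, Fleming--Viot process, inverse exponential decay, integral test, stochastic fixed point equation, inverse-gamma distribution.

\section{Introduction}

This paper determines how far from the killing boundary the particles of a Fleming--Viot process can go when their number is fixed.

In the model of Burdzy, Ho\l yst and March \cite{BHM}, $N$ particles move independently, and a particle that reaches the boundary jumps to the position of another one, chosen at random. Take two Brownian particles in $(0,\infty)$, and let $\tau_n$ and $Y_n$ be the time and the destination of the $n$-th jump. By scaling, $\tau_n/Y_n^2$ satisfies a random affine recursion, and its limit in law solves
\begin{equation}\label{eq:sfpe}
X\stackrel{d}{=}AX+B .
\end{equation}
Large values of the particles correspond to the left tail of $X$. This led Burdzy, Ko\l odziejek and Tadi\'c \cite{BKT1} to study left tails with ``inverse exponential decay.'' They showed that $\eps\log\P(X<\eps)\to-1/2$ as $\eps\to0^+$ and deduced a law of the iterated logarithm for two particles (see \cite[Sect.~8]{BKT1} and \cite{BKT2}).

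Two particles are special. They coincide after every jump, which is the source of \eqref{eq:sfpe}, and Kwa\'snicki \cite{Kw} found their invariant measure for every symmetric driving process with a finite reference measure. Neither tool is available when $N\ge3$, and the non-explosion theorem of \cite{Kw} is then false in some bounded domains \cite{LL}. Results for larger $N$ in one dimension include ergodicity \cite{Vi,To}, the limit $N\to\infty$ \cite{To}, and some exponential moments of the rightmost particle \cite{AT}. We know of no earlier sharp tail estimate for any $N\ge3$.

\subsection{Review of the main results}

Let $b:[0,\infty)\to\R$ be continuous. Let $\xi$ solve $d\xi_t=dW_t-b(\xi_t)\,dt$, and kill it at the hitting time $\zeta$ of $0$. Set
$$U(x)=2\int_0^xb(u)\,du,\qquad T(x)=\E_x\zeta .$$

\begin{defin}\label{def:adm}
The function $b$ will be called \emph{admissible} if $\liminf_{x\to\infty}b(x)>0$ and $T$ is unbounded.
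\end{defin}

For example, $b$ is admissible if $0<c\le b(x)\le Cx$ for large $x$. No smoothness, monotonicity or regular variation is required.

Our main result, Theorem \ref{thm:main}, says that for every admissible $b$ and every $N\ge2$, the stationary density $f$ of one particle satisfies
\begin{equation}\label{eq:main}
f(x)\sim\omega\big(\log_2T(x)\big)\,T(x)^{\log_2N}\,e^{-U(x)},\qquad x\to\infty,
\end{equation}
where $\omega$ is continuous, strictly positive and periodic with period $1$. Throughout, $\log_2$ is the logarithm to base $2$. For $b\equiv1$ the tail is of order $x^{\log_2N}e^{-2x}$, although the limit of the stationary distributions as $N\to\infty$ has density $xe^{-x}$ \cite{To}.

Here is the intuition behind the exponent. A particle that climbs to $x$ takes a time close to $T(x)$ to get there, and a particle that jumps onto it at $x$ takes about the same time to come back. So the population is renewed from the climbing particle each time $T$ doubles. Each renewal gives $N$ candidates for continuing the climb.

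Brownian particles without drift reduce to the case $b(x)=x/2$. We will show (Theorem \ref{thm:test}) that they exceed $h(t)\sqrt t$ at arbitrarily large times if and only if
$$\int^\infty h(t)\,\big(\log h(t)\big)^{\log_2N}e^{-h(t)^2/2}\,\frac{dt}{t}=\infty .$$
Without the logarithmic factor, this is the classical test for one Brownian motion (see \cite{Er} for random walks). In particular, the law of the iterated logarithm holds for every $N$. Finally, we observe that the results of \cite{Kw} identify the solution of the two-particle equation \eqref{eq:sfpe} as an inverse-gamma random variable (Proposition \ref{prop:two}).

For $N=2$, \eqref{eq:main} follows from \cite{Kw}, and $\omega$ is constant. We do not know whether $\omega$ can be constant when $N\ge3$.

\subsection{Organization of the paper}
Section \ref{sec:pre} collects estimates for a single diffusion. Section \ref{sec:stat} constructs the stationary distribution. Section \ref{sec:ineq} contains the two inequalities that replace \eqref{eq:sfpe}, and Section \ref{sec:tail} derives \eqref{eq:main} from them. Brownian particles are treated in Section \ref{sec:BM}, and we return to the fixed point equation in Section \ref{sec:two}.

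\section{Preliminaries}\label{sec:pre}

The number $N\ge2$ is fixed, and $b$ is admissible unless we say otherwise. The letters $c,C$ denote positive constants that may depend on $N$ and $b$ and may change from line to line. We write $\sim$ when a ratio tends to $1$, and $\asymp$ when it stays between two positive constants.

\subsection{The particle system}
The process $Z=(Z^1,\dots,Z^N)$ is built from independent Brownian motions $W^i$ and independent uniform choices. Between its jumps, $dZ^i=dW^i-b(Z^i)\,dt$. When $Z^i$ reaches $0$, it jumps to the position of one of the other $N-1$ particles, chosen uniformly. As before, $\tau_n$ and $Y_n$ are the time and the destination of the $n$-th jump. We put $|z|=\max_jz_j$ and $M_t=|Z_t|$.

The piece of the path of a particle that starts at time $0$ or at one of its jumps, and ends at its next visit to $0$, will be called an \emph{individual}. At time $\tau_n$ an individual is \emph{born} at $Y_n$, and the individual whose position was copied is its \emph{parent}. The \emph{ancestral path} of a particle follows its current individual back to its birth, then follows the parent, and so on.

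Given the past at a stopping time, the living individuals continue as independent copies of $\xi$. Let $P_t$ be the semigroup of the killed process $\xi$. Provided that $\tau_n\to\infty$, we have for $\varphi\ge0$,
\begin{equation}\label{eq:first}
\E\sum_j\varphi(Z^j_t)=\E\sum_jP_t\varphi(Z^j_0)+\E\sum_{\tau_n\le t}P_{t-\tau_n}\varphi(Y_n).
\end{equation}

\subsection{The driving diffusion}
Let $\cL\varphi=\frac12\varphi''-b\varphi'$, $s(x)=\int_0^xe^{U}$ and $m(dx)=2e^{-U(x)}dx$. The following facts are standard \cite[Ch.~II]{BS}. The killed diffusion has a continuous, positive and symmetric transition density $k_t(v,x)$ with respect to $m$, and
$$\int_0^\infty k_t(v,x)\,dt=s(v\wedge x),\qquad \P_v(\xi\text{ hits }x)=\frac{s(v\wedge x)}{s(x)}.$$
Put $G\varphi(v)=\int s(v\wedge x)\varphi(x)\,m(dx)$, so that $T=G1$. For bounded continuous $\varphi$, differentiation and It\^o's formula give
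\begin{equation}\label{eq:ito}
(G\varphi)'(x)=e^{U(x)}\int_x^\infty\varphi\,dm,\qquad
\int_0^\zeta\varphi(\xi_t)\,dt-G\varphi(\xi_0)=\int_0^\zeta(G\varphi)'(\xi_t)\,dW_t .
\end{equation}
Admissibility gives $U(x)-U(v)\ge c(x-v)-C$ for $v\le x$. Hence
\begin{equation}\label{eq:bdd}
0<T'\le C,\qquad s\le Ce^U=Cs' .
\end{equation}

It will be convenient to label points by their mean lifetimes. \emph{Level} $x$ will mean the point $T^{-1}(x)$. When we work with levels, we keep the same symbols for functions and measures on the state space.

For levels $v\le x$, let $D_{x,v}$ be the time that $\xi$ needs to descend from $x$ to $v$. Put $\zeta_x=D_{x,0}$ and $\sigma(x)^2=1+\Var\zeta_x$. For any levels $v,x>0$, let $\Lambda_{v,x}$ have density $t\mapsto k_t(v,x)/s(v\wedge x)$. When several of these variables appear in one formula, they are independent.

\begin{lemma}\label{lem:diff}
The following hold for levels $0<v\le x$.
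\begin{enumerate}[(a)]
\item $s(v)/s(x)\le e^{-c(x-v)}$, and the Euclidean distance between the two levels is at least $c(x-v)$.
\item $D_{x,v}$ has mean $x-v$ and variance $\sigma(x)^2-\sigma(v)^2\le C(x-v)$.
\item $\Lambda_{v,x}\stackrel{d}{=}\Lambda_{x,v}\stackrel{d}{=}D_{x,v}+\Lambda_{v,v}$ and $\E\Lambda_{v,v}\le C$. If $\xi$ starts at $v$, the time of its last visit to $v$ has mean at most $C$.
\item For every $K$, $\liminf_{v\to\infty}\P(\zeta_v>v+K\sigma(v))>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Derivatives in this proof are Euclidean. Part (a) follows from \eqref{eq:bdd}.

(b) By \eqref{eq:ito}, the variance of the lifetime is $F=G((T')^2)$, and $F'\le CT'$. Now use $\zeta_x\stackrel{d}{=}D_{x,v}+\zeta_v$.

(c) The identities follow from the symmetry of $k_t$ and the strong Markov property at the hitting time of $v$. Both means in question equal
$$\frac1{s(v)}\int s(u\wedge v)^2\,m(du).$$
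For the first, write $\int tk_t(v,v)\,dt=\iint k_{t+r}(v,v)\,dt\,dr$. For the second, integrate over $t$ the probability of a visit to $v$ after time $t$. By \eqref{eq:bdd}, $s(u)m(du)\le C\,du$ in Euclidean coordinates and $s(u)/s(v)$ decays exponentially in $v-u$, so the part $u\le v$ is bounded. The part $u>v$ is at most $CT'\le C$.

(d) If $\sigma$ is bounded, write $\zeta_v=D_{v,1}+\zeta_1$, apply Chebyshev's inequality to the first term, and note that the second is unbounded.

Suppose that $\sigma(v)\to\infty$. By \eqref{eq:ito}, $\zeta_v-v$ is a Brownian motion evaluated at the time $Q=\int_0^\zeta T'(\xi_t)^2dt$. We have $\E Q=\sigma(v)^2-1$ and $\Var Q=\E\int_0^\zeta F'(\xi_t)^2dt\le C\,\E Q$. So $Q/\sigma(v)^2\to1$ in probability. The probability that a Brownian motion stays above $K\sigma$ during $[\sigma^2/2,2\sigma^2]$ is positive and does not depend on $\sigma$. This proves (d).
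\end{proof}

\section{Stationary distribution}\label{sec:stat}

Ergodicity is known under various assumptions (see \cite{Vi,To}). We prove the version that we need. Fix $0<\delta<\liminf_{x\to\infty}b(x)$.

\begin{thm}\label{thm:erg}
We have $\tau_n\to\infty$, a.s. The process $Z$ has a unique stationary distribution $\pi$. If $|\psi(z)|\le e^{\delta|z|}$ for all $z$, then
\begin{equation}\label{eq:mix}
|\E_z\psi(Z_t)-\pi(\psi)|\le Ce^{-ct}e^{\delta|z|}.
\end{equation}
\end{thm}

The proof rests on a Lyapunov function that never increases at a jump.

\begin{lemma}\label{lem:lyap}
Let $\chi:[0,\infty)\to[\frac12,1]$ be $C^2$, with $\chi(0)=1$ and $\chi=\frac12$ on $[\ell,\infty)$. Put $\kappa=2N\sup|\cL\chi|$. Let $\varphi(t,x)\ge0$ be $C^{1,2}$, vanish for $x\le\ell$, and satisfy $(\partial_t+\cL)\varphi\le-a\varphi+D$ for some $a,D\ge0$. Then
$$\E_z\sum_j\varphi(t,Z^j_t)\le2^N\Big(e^{(\kappa-a)t}\sum_j\varphi(0,z_j)+ND\int_0^te^{(\kappa-a)r}dr\Big).$$
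The sum on the left is read as $0$ if $t\ge\lim_n\tau_n$.
\end{lemma}

\begin{proof}
Let $\Phi_t=\sum_j\varphi(t,Z^j_t)\prod_k\chi(Z^k_t)$. A jump to a point of $[\ell,\infty)$ halves the product and at most doubles the sum. Any other jump leaves the sum unchanged and does not increase the product. Since $\chi'\,\partial_x\varphi=0$, the drift of $\Phi$ between jumps is at most $(\kappa-a)\Phi+ND$. Thus
\begin{equation}\label{eq:super}
e^{(a-\kappa)t}\Phi_t-ND\int_0^te^{(a-\kappa)r}dr
\end{equation}
is a supermartingale when stopped at $\tau_n\wedge H_K$, where $H_K=\inf\{t:M_t\ge K\}$. Apply Fatou's lemma and the bounds $2^{-N}\le\prod_k\chi\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
Take $\chi(x)=\chi_0(T(x)/T(\ell))$, where $\chi_0$ is a fixed smooth function that decreases from $1$ to $\frac12$ on $[0,1]$ and is constant afterwards. Since $\cL T=-1$ and $T'\le C$, we have $\kappa\to0$ as $\ell\to\infty$. Fix $\ell$ with $\kappa<a:=\delta^2/2$. Take $\varphi$ equal to $0$ on $[0,\ell]$ and to $e^{\delta x}$ on $[\ell+1,\infty)$. The assumptions of Lemma \ref{lem:lyap} then hold for some $D$.

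By \eqref{eq:super}, $\P_z(H_K\le t\wedge\tau_n)\to0$ as $K\to\infty$, uniformly in $n$. For $b\equiv0$ we have $\tau_n\to\infty$. This is the case $\nu=1$ of \cite[Thm.~1.1(ii)]{BBP}, which gives non-explosion for Bessel particles of dimension $\nu$ when $N\nu\ge2$. Up to time $t\wedge\tau_n\wedge H_K$, the Girsanov density of our process with respect to the driftless one is bounded in $L^2$, uniformly in $n$. Hence $\P_z(\tau_n\le t\wedge H_K)\to0$ as $n\to\infty$, and so $\tau_n\to\infty$. Lemma \ref{lem:lyap} now gives
\begin{equation}\label{eq:drift}
\E_ze^{\delta M_t}\le Ce^{-ct}e^{\delta|z|}+C .
\end{equation}

Next, fix $K\ge1$ and a small $\eps>0$, and let $|z|\le K$. While $M_t<\eps$, the process $\sum_j(Z^j_t)^2$ has drift at least $N/2$, jumps only upwards, and is at most $N\eps^2$. So $\E H_\eps\le2\eps^2$ and $\P(H_\eps\le1)\ge\frac12$. Starting at time $H_\eps$, the following event has probability bounded below:
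\begin{itemize}
\item[$(\ast)$] The rightmost individual stays in $[\eps/2,K+1]$ for two units of time. Every other particle reaches $0$ within one unit of time, jumps onto that individual, and then stays in $[\eps/4,K+2]$ for two units of time.
\end{itemize}
Indeed, given the path of the rightmost individual, the requirements on the other particles are independent. It follows that $Z_2\in[\eps/4,K+2]^N$ with probability bounded below. Since $k_t$ is positive and continuous, for every $t\ge3$ the laws $\P_z(Z_t\in\cdot)$, $|z|\le K$, dominate a common nonzero measure.

We use Harris' theorem in the form of \cite{HM}. Suppose that a Markov kernel $P$ satisfies $P\mathcal V\le\frac12\mathcal V+C$ for a function $\mathcal V\ge1$, and has a common nonzero minorant on each sublevel set of $\mathcal V$. Then it has a unique invariant probability measure $\pi$, and $|P^n\psi-\pi(\psi)|\le Ce^{-cn}\mathcal V$ whenever $|\psi|\le\mathcal V$. We apply this to $(Z_{nt_0})_n$ with $t_0$ large and $\mathcal V(z)=e^{\delta|z|}$. By uniqueness, $\pi$ is invariant at all times. By \eqref{eq:drift}, the estimate extends to all $t$.
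\end{proof}

By uniqueness, $\pi$ is exchangeable. Define the \emph{birth measure} by
$$\beta(I)=\E_\pi\#\{n:\tau_n\le1,\ Y_n\in I\}.$$
Formula \eqref{eq:first} with $\varphi=1$ and $t=1$ shows that $\bar\beta(x):=\beta((x,\infty))$ is finite for $x>0$. Under $\P_\pi$, the points $(\tau_n,Y_n)$ have mean measure $dt\,\beta(dv)$. Letting $t\to\infty$ in \eqref{eq:first}, we obtain
\begin{equation}\label{eq:g}
\E_\pi\sum_j\varphi(Z^j_0)=\int G\varphi\,d\beta=\int\varphi g\,dm,\qquad g(x):=\int s(v\wedge x)\,\beta(dv).
\end{equation}
So one particle has the continuous density $f=\frac2Nge^{-U}$, and $\int T\,d\beta=N$. The function $g$ is nondecreasing and $g/s$ is nonincreasing. We will also use
\begin{equation}\label{eq:V}
V(x):=\int_{(0,x]}s\,d\beta=g(x)-s(x)\bar\beta(x).
\end{equation}

\section{Two genealogical inequalities}\label{sec:ineq}

The first inequality should be compared with \eqref{eq:first}. Up to the initial term, it says that at least a fraction $1/N$ of the mean number of particles in any set comes from individuals whose parent is dead.

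\begin{propo}\label{prop:twin}
For every bounded $\varphi\ge0$,
$$\frac1N\,\E\sum_j\varphi(Z^j_t)\le\E\sum_jP_t\varphi(Z^j_0)+\E\sum_{\tau_n\le t}P_{t-\tau_n}\varphi(Y_n)\,\big(1-P_{t-\tau_n}1(Y_n)\big).$$
\end{propo}

\begin{proof}
For $r\le t$, consider the individuals that are alive at both times $r$ and $t$. Let $S_r$ be the average of $\varphi$ over their positions at time $t$, with $S_r=0$ if there are none. Then $S_t=N^{-1}\sum_j\varphi(Z^j_t)$ and $\E S_0\le\E\sum_jP_t\varphi(Z^j_0)$. The process $S$ is bounded and changes only at jumps.

Condition on the past up to a jump time $\tau\le t$, but not on the choice of the parent. Let $z_1,\dots,z_{N-1}$ be the positions of the remaining individuals, and let $I_j$ indicate that the $j$-th one lives until $t$. The $I_j$ are independent. Put
$$q_j=\E I_j=P_{t-\tau}1(z_j),\qquad a_j=P_{t-\tau}\varphi(z_j),\qquad n=\sum_lI_l,\qquad n_j=1+\sum_{l\ne j}I_l .$$
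The fate of the newborn individual is independent of the fates of the others. It lives until $t$ with probability $\sum_lq_l/(N-1)$, and its expected value of $\varphi$ is $\sum_ja_j/(N-1)$. If it does live until $t$, it enters the average with weight $1/(n+1)$, and the weight of every other survivor drops by $1/(n(n+1))$. Therefore,
$$(N-1)\,\E(S_\tau-S_{\tau-})=\sum_ja_j\,\E\left[\frac1{n+1}-\frac{\sum_lq_l}{n_j(n_j+1)}\right].$$
We have $\frac1{n+1}=\frac1{n_j}-\frac{I_j}{n_j(n_j+1)}$, and $I_j$ is independent of $n_j$. So the last expectation equals
$$\E\left[\frac{2(1-q_j)+(n_j-\E n_j)}{n_j(n_j+1)}\right].$$
This is at most $1-q_j$, because $n_j\ge1$ and the covariance of $n_j$ with a decreasing function of $n_j$ is nonpositive. Since the parent is uniform, $\E(S_\tau-S_{\tau-})$ is at most the conditional mean of the corresponding term in the statement. Sum over the first $k$ jumps and let $k\to\infty$.
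\end{proof}

\begin{corol}\label{cor:twin}
For levels $v,x>0$, let $R(v,x)=\P(\zeta_v\le\Lambda_{v,x})$. Then
\begin{equation}\label{eq:up}
g(x)\le N\int s(v\wedge x)R(v,x)\,\beta(dv).
\end{equation}
\end{corol}

\begin{proof}
We have $s(v\wedge x)R(v,x)=\int_0^\infty k_r(v,x)\P(\zeta_v\le r)\,dr$. Let $t\to\infty$ in Proposition \ref{prop:twin} under $\P_\pi$. This gives \eqref{eq:up} for almost every $x$. Both sides are continuous in $x$, by Scheff\'e's lemma and dominated convergence.
\end{proof}

The second inequality goes in the opposite direction. Its proof combines two classical devices, the many-to-one formula for branching systems (see, e.g., \cite{HR}) and the martingale of P\'olya's urn.

\begin{propo}\label{prop:urn}
Let $Z_0=z$, fix $j$ and $t>0$, and put $q=\max_i\P_{z_i}(\zeta>t)$. Let $\psi\ge0$ be a functional of paths on $[0,t]$ that vanishes on paths that hit $0$. Let $\Sigma$ be the sum of $\psi$ over the ancestral paths of those particles at time $t$ that descend from the initial individual $j$, including that individual itself. Then
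$$\E\Sigma\ge(N-Cq^c)\,\E_{z_j}\psi(\xi),$$
where $C$ and $c\in(0,1)$ depend only on $N$.
\end{propo}

\begin{proof}
Follow a line of descent from $j$, tossing a fair coin at each birth on the line to choose between the parent and the child. A line with $K$ births is chosen with probability $2^{-K}$. Parent and child are interchangeable at a birth. So the system with the chosen line marked has, up to labels, the law of the system with the individual $j$ marked. Hence
$$\E\Sigma=\E\big[2^K\psi(\text{path of the individual }j)\big],$$
where $K$ is now the number of jumps onto the individual $j$ during $[0,t]$. We condition on a path of $W^j$ for which this individual lives until $t$. It suffices to show that, conditionally, $\E2^K\ge N-Cq^c$.

The individual $j$ and its descendants form the \emph{family}, and the others are \emph{outsiders}. Let $n^*_r$ be the largest size of the family up to time $r$. Let $L_r$ start from $1$ and double at each jump onto $j$ that increases $n^*$. Given that a jump increases $n^*$ from $k$ to $k+1$, it is a jump onto $j$ with probability $1/k$. So $L/n^*$ is a bounded martingale, and $\E[NL_t/n^*_t]=N$.

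We have $L_t\le2^K$. Also $L_t\le2^{n^*_t-1}$, which gives $NL_t/n^*_t\le2^{N-1}$. Thus $NL_t/n^*_t\le2^K$ if $n^*_t=N$ or $K\ge N-1$, and so
\begin{equation}\label{eq:urn}
\E2^K\ge N-2^{N-1}\,\P(n^*_t<N,\ K<N-1).
\end{equation}
Let $J_r$ be the number of jumps up to time $r$. Each jump is onto $j$ with probability $1/(N-1)$, so $\P(J_t\ge n,\ K<N-1)\le Ce^{-cn}$.

Let $Q_r$ be the sum of $P_{t-r}1$ over the positions of the outsiders at time $r$. It is a martingale between jumps, and it at most doubles at a jump. So $2^{-J_r}Q_r$ is a supermartingale. If $n^*_t<N$ then $Q_t\ge1$, and therefore $\P(J_t<n,\ n^*_t<N)\le2^nNq$. Take $n=\lceil\frac12\log_2(1/q)\rceil$ and use \eqref{eq:urn}.
\end{proof}

\section{Tail of the stationary distribution}\label{sec:tail}

\begin{thm}\label{thm:main}
Let $b$ be admissible and $N\ge2$. There is a continuous function $\omega:\R\to(0,\infty)$ with period $1$ such that the stationary density of one particle satisfies
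$$\lim_{x\to\infty}\frac{f(x)\,e^{U(x)}}{T(x)^{\log_2N}\,\omega(\log_2T(x))}=1 .$$
\end{thm}

In the rest of this section, \emph{all positions are levels}. The first two lemmas are the two halves of the approximate identity $V(2x)\approx NV(x)$. We write
$$x^*=x/2+x^{3/4}.$$

If $x/2<v\le x$, then $\zeta_v-D_{x,v}$ has mean $2v-x$ and variance at most $\sigma(x)^2$. Lemma \ref{lem:diff}(c) and Markov's inequality give
\begin{equation}\label{eq:R}
R(v,x)\le\frac{C\sigma(x)}{2v-x},\qquad x/2<v\le x .
\end{equation}

\begin{lemma}\label{lem:upper}
For large $x$,
\begin{equation}\label{eq:U}
g(x)\le N\int_{(0,x^*]}R(v,x)\,dV(v)+Cx^{-1/4}V(x^*).
\end{equation}
Consequently, for large $x$,
\begin{equation}\label{eq:U2}
V(x)\le g(x)\le(N+Cx^{-1/4})V(x^*),\qquad g(3x)\le CV(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $K=4N$. Since $\sigma(x)\le C\sqrt x$, \eqref{eq:R} gives $R(v,x)\le Cx^{-1/4}$ for $x^*<v\le x$. The same bound holds for $x<v\le Kx$, because then $\zeta_v-D_{v,x}$ has mean $x$ and variance at most $Cx$. So \eqref{eq:up} yields
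\begin{equation}\label{eq:U3}
g(x)\le N\int_{(0,x^*]}R(v,x)\,dV(v)+Cx^{-1/4}g(x)+Ns(x)\bar\beta(Kx).
\end{equation}
We have to bound the last term. Since $s\bar\beta\le g$, \eqref{eq:U3} implies that for all large $u$,
$$\bar\beta(u)\le2N\,\frac{V(2u/3)}{s(u)}+2N\bar\beta(Ku).$$
The identity $\int T\,d\beta=N$ gives $\bar\beta(u)\le N/u$, so $(2N)^k\bar\beta(K^kx)\to0$. We iterate the last display, starting at $u=Kx$, and use $V(u)\le g(u)\le s(u)g(x)/s(x)$ for $u\ge x$. By Lemma \ref{lem:diff}(a),
$$s(x)\bar\beta(Kx)\le s(x)\sum_{k\ge1}(2N)^k\frac{V(2K^kx/3)}{s(K^kx)}\le g(x)\sum_{k\ge1}(2N)^ke^{-cK^kx}\le Ce^{-cx}g(x).$$
Now \eqref{eq:U3} gives first $g(x)\le2NV(x^*)$ and then \eqref{eq:U}. The first part of \eqref{eq:U2} follows from $R\le1$, and the second follows by applying the first twice.
\end{proof}

\begin{lemma}\label{lem:lower}
For large $y$ and $2y<x\le3y$,
$$V(x)\ge\left(N-C\Big(\frac{\sigma(x)}{x-2y}\Big)^c\right)V(y).$$
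\end{lemma}

\begin{proof}
Let $d=(x-2y)/5$. By enlarging $C$, we may assume that $d\ge\sigma(x)\ge1$. Put
$$y_1=y+d,\qquad y_2=y+2d,\qquad x_1=x-d .$$
Consider the stationary process indexed by all real times. A \emph{crossing} is a time at which an individual born in $(0,y]$ hits $y_1$ for the first time. Crossings occur at the mean rate $V(y)/s(y_1)$. Call a crossing \emph{good} if all particles are below $y_2$ at that time. Let $\lambda$ be the rate of good crossings and $\lambda'$ the rate of the others.

\emph{Step 1: descendants of good crossings.} Say that a particle at time $0$ is \emph{attached} to a crossing at time $-t$ if its ancestral path is carried by the crossing individual at time $-t$ and stays above $y$ during $[-t,0]$.

A particle is attached to at most one crossing. Indeed, suppose that there are two. The birth of the individual that makes the later one is a point of the ancestral path lying in $(0,y]$, so it precedes the earlier crossing. Then both crossings are made by the same individual, which is impossible.

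Let $\varphi\ge0$ be supported in $[x_1,\infty)$, and let $q(t)=\P(\zeta_{y_2}>t)$. We apply Proposition \ref{prop:urn} at each good crossing and use \eqref{eq:g}. This gives
$$\int\varphi g\,dm\ge\lambda\int_0^\infty\big(N-Cq(t)^c\big)\,\E_{y_1}\big[\varphi(\xi_t);\ \xi>y\text{ on }[0,t]\big]\,dt .$$
At a level $u\ge x_1$, the occupation density of $\xi$, started at $y_1$ and killed at $y$, is $s(y_1)-s(y)$ with respect to $m$. By Jensen's inequality and Lemma \ref{lem:diff}(b),(c),
$$\int_0^\infty q(t)^ck_t(y_1,u)\,dt\le s(y_1)\,\P(\zeta_{y_2}>D_{x_1,y_1})^c\le Cs(y_1)\big(\sigma(x)/d\big)^c,$$
because the means of $\zeta_{y_2}$ and $D_{x_1,y_1}$ are $y+2d$ and $y+3d$. Since $g$ is continuous, we obtain
\begin{equation}\label{eq:L1}
g(x_1)\ge\lambda s(y_1)\Big(N-Ne^{-cd}-C\big(\sigma(x)/d\big)^c\Big).
\end{equation}

\emph{Step 2: the other crossings.} Let $H$ be the first time $t\ge0$ at which some particle is in $[y_2,\infty)$. The crossings in $[0,1]$ that are not good lie in $[H,1]$. At most $N$ of them are made by individuals alive at time $H$.

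We have $b>0$ above level $y$. So, by Lemma \ref{lem:diff}(a), each further crossing by the particle $i$ forces $W^i$ to rise by at least $cd\ge c$ over a subinterval of $[H,1]$. These subintervals are disjoint, so their number has a bounded conditional mean. Hence $\lambda'\le C\,\P(H\le1)$.

Let $\psi(u)$ be the probability that $\xi$, started at $u$, visits $[y_2,\infty)$ during $[0,1]$. We count separately the individuals born in $(0,1]$ and those alive at time $0$. By \eqref{eq:g},
$$\P(H\le1)\le\frac{g(y_2)}{s(y_2)}+\int G\psi\,d\beta .$$
Here $G\psi(v)$ is the mean measure of the set of $t\ge0$ such that $\xi$ visits $[y_2,\infty)$ during $[t,t+1]$. By Lemma \ref{lem:diff}(b),(c),
$$G\psi(v)\le C\,\frac{s(v\wedge y_2)}{s(y_2)}+(v-y_2)^+ .$$
By \eqref{eq:U2}, $g(u)\le C(u/y_2)^Cg(y_2)$ for $u\ge y_2$. So
$$\int(v-y_2)^+\beta(dv)=\int_{y_2}^\infty\bar\beta(u)\,du\le\int_{y_2}^\infty\frac{g(u)}{s(u)}\,du\le C\,\frac{g(y_2)}{s(y_2)} .$$
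Thus $\lambda's(y_1)\le Ce^{-cd}g(y_2)\le Ce^{-cd}V(y)$. Since $(\lambda+\lambda')s(y_1)=V(y)$,
\begin{equation}\label{eq:L2}
(1-Ce^{-cd})V(y)\le\lambda s(y_1)\le V(y).
\end{equation}

Finally, $g(x_1)\le V(x)+s(x_1)\bar\beta(x)\le V(x)+e^{-cd}g(x)\le V(x)+Ce^{-cd}V(y)$. The lemma follows from this, \eqref{eq:L1}, \eqref{eq:L2} and the bound $e^{-cd}\le C\sigma(x)/d$.
\end{proof}

We can now define the limiting profile. For $w>0$, let $u_n=2^nw+(7/4)^n$. Since $2^{3/4}<7/4$, we have $u_{n+1}^*\le u_n$ for large $n$. By \eqref{eq:U2}, $V(u_{n+1})\le(N+O(2^{-n/4}))V(u_n)$. So the finite limit
$$\Omega(w)=\lim_{n\to\infty}N^{-n}V(u_n)$$
exists. The function $\Omega$ is nondecreasing. The monotonicity of $V$ shows that
\begin{equation}\label{eq:limpts}
\text{if }2^{-n}v_n\to w,\text{ then all limit points of }N^{-n}V(v_n)\text{ lie in }[\Omega(w-),\Omega(w+)].
\end{equation}

\begin{lemma}\label{lem:cont}
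The function $\Omega$ is strictly positive and continuous.
\end{lemma}

\begin{proof}
Fix $w>0$. Constants in this proof may depend on $w$. Let $\theta_n=2^nw$ and $\sigma_n=\sigma(\theta_n)$. Since $\sigma_n\le C2^{n/2}$, we have $(2/3)^n\sigma_n\to0$. So there are infinitely many $n$ such that
$$\sigma_{n+k}\le(3/2)^k\sigma_n\quad\text{for all }k\ge0 .$$
We consider only such $n$. For a large constant $a$, to be chosen below, put
$$y_k^\pm=\theta_{n+k}\pm\sigma_n\big(2^k+a(7/4)^k\big),\qquad\eps_k=\frac9a\Big(\frac67\Big)^k .$$
As $n\to\infty$, $y^\pm_k/\theta_{n+k}\to1$ uniformly in $k$. For large $n$, therefore, $\sigma(y^\pm_{k+1})\le\sigma_{n+k+2}$ and
\begin{equation}\label{eq:gap}
2y_k^+-y_{k+1}^+=y_{k+1}^--2y_k^-=\tfrac14a\sigma_n(7/4)^k\ge\sigma(y^\pm_{k+1})/\eps_k .
\end{equation}
For fixed $n$, we have $2^{-n-k}y_k^\pm\to w\pm2^{-n}\sigma_n$ as $k\to\infty$.

\emph{Step 1: positivity.} Lemma \ref{lem:lower} and \eqref{eq:gap} give $V(y^-_{k+1})\ge(N-C\eps_k^c)V(y^-_k)$. We multiply these inequalities and use \eqref{eq:limpts} to get, for large $n$,
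\begin{equation}\label{eq:pos}
\Omega(w-)\ge(1-Ca^{-c})\,N^{-n}V(y_0^-).
\end{equation}
Since $\beta\ne0$, this proves positivity.

Suppose now that $\Delta:=\Omega(w+)-\Omega(w-)>0$. By \eqref{eq:pos}, if $a$ is large enough, then for large $n$,
\begin{equation}\label{eq:left}
N^{-n}V(y_0^-)\le\Omega(w+)-\Delta/2 .
\end{equation}

\emph{Step 2: the jump is complete at $y_1^+$.} Let $x_k=(y^+_{k+1})^*$ and
$$\Omega_n=\Omega(w+)\vee\sup_{k\ge0}N^{-n-k}V(x_k\vee y_k^+),\qquad e_k=\Omega_n-N^{-n-k}V(y_k^+)\ge0 .$$
Since $2^{-n-k}(x_k\vee y_k^+)\to w$ uniformly in $k$, we have $\Omega_n\to\Omega(w+)$ as $n\to\infty$. By \eqref{eq:R} and \eqref{eq:gap}, $R(v,y^+_{k+1})\le C\eps_k$ for $y_k^+<v\le x_k$. So \eqref{eq:U} gives
$$e_{k+1}\ge(1-C\eps_k)\,e_k-C2^{-(n+k)/4}.$$
Fix $a$ so large that \eqref{eq:left} holds and $C\sum_k\eps_k\le\frac12$. By \eqref{eq:limpts}, $\limsup_ke_k\le\Omega_n-\Omega(w+)$. Hence
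$$\tfrac12e_1\le\Omega_n-\Omega(w+)+C2^{-n/4},$$
and $e_1\to0$ as $n\to\infty$.

\emph{Step 3: a fixed part of the jump lies beyond $y_1^+$.} By Lemma \ref{lem:diff}(b), $\sigma_n^2\le\sigma(y_0^-)^2+C(1+a)\sigma_n$. As $\sigma\ge1$, this gives $\sigma_n\le C_a\sigma(y_0^-)$, where $C_a$ does not depend on $n$.

Let $y_0^-<v\le x_0$. With probability at least $\frac12$,
$$\Lambda_{v,y_1^+}\le y_1^+-y_0^-+C\sigma(y_1^+)\le y_0^-+C_a\sigma(y_0^-),$$
after enlarging $C_a$. Moreover, $\zeta_v$ is stochastically larger than $\zeta_{y_0^-}$. By Lemma \ref{lem:diff}(d), there is $\eta>0$, independent of $n$ and $v$, such that $R(v,y_1^+)\le1-\eta$. Now \eqref{eq:U} and \eqref{eq:left} yield
$$N^{-n-1}V(y_1^+)\le\eta\big(\Omega(w+)-\Delta/2\big)+(1-\eta)\Omega_n+C2^{-n/4}.$$
So $\liminf_ne_1\ge\eta\Delta/2$, which contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:limpts} and Lemma \ref{lem:cont}, $N^{-n}V(v_n)\to\Omega(w)>0$ whenever $2^{-n}v_n\to w$. It follows that $\Omega(2w)=N\Omega(w)$ and that $V(x)\sim\Omega(x)$ as $x\to\infty$. Also $NV(x^*)\sim N\Omega(x/2)=\Omega(x)$, so \eqref{eq:U2} gives $g(x)\sim\Omega(x)$. Return to Euclidean coordinates and recall that $f=\frac2Nge^{-U}$. The theorem holds with $\omega(u)=2N^{-1-u}\Omega(2^u)$.
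\end{proof}

\section{Upper envelope of Brownian particles}\label{sec:BM}

In this section $Z$ is driven by Brownian motion without drift, and positions are Euclidean. The process $\widetilde Z_u=e^{-u/2}Z_{e^u}$, $u\ge0$, is the Fleming--Viot process with the admissible function $b(x)=x/2$. For it, $U(x)=x^2/2$ and $T(x)\sim2\log x$. Let $f$ and $\omega$ refer to $\widetilde Z$, and put $\bar f(x)=\int_x^\infty f$. By Theorem \ref{thm:main}, for every fixed $a\in\R$,
\begin{equation}\label{eq:fbar}
\bar f(x)\sim\omega(\log_2\log x)\,(2\log x)^{\log_2N}\,\frac{e^{-x^2/2}}x,\qquad\bar f(x+a/x)\sim e^{-a}\bar f(x).
\end{equation}
Together with Theorem \ref{thm:erg}, this gives an exact form of inverse exponential decay.

\begin{corol}\label{cor:ied}
As $t\to\infty$, $t/(Z^1_t)^2$ converges in total variation to a random variable $X_N$ such that
$$\P(X_N<\eps)\sim\omega\big(\log_2\log(1/\eps)\big)\,\big(\log(1/\eps)\big)^{\log_2N}\sqrt\eps\,e^{-1/(2\eps)},\qquad\eps\to0^+.$$
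\end{corol}

The \emph{spine} is the unique infinite line of descent (see \cite{GK,BB}).

\begin{thm}\label{thm:test}
Let $h:[1,\infty)\to[2,\infty)$ be nondecreasing, and let
$$I(h)=\int_1^\infty h(t)\,(\log h(t))^{\log_2N}\,e^{-h(t)^2/2}\,\frac{dt}t .$$
The following hold a.s., for every initial configuration.
\begin{enumerate}[(i)]
\item If $I(h)<\infty$, then $\max_jZ^j_t<h(t)\sqrt t$ for all large $t$.
\item If $I(h)=\infty$, then for every $j$ there are arbitrarily large $t$ with $Z^j_t\ge h(t)\sqrt t$. The same is true of the spine.
\end{enumerate}
\end{thm}

\begin{example}
Let $\log^{(k)}$ be the $k$-th iterate of the natural logarithm, and suppose that for large $t$,
$$h(t)^2=2\log^{(2)}t+3\log^{(3)}t+\alpha\log^{(4)}t .$$
Then $I(h)<\infty$ if and only if $\alpha>2+2\log_2N$. For one Brownian motion the condition is $\alpha>2$. In particular, $\limsup_{t\to\infty}Z^j_t/\sqrt{2t\log\log t}=1$, a.s., and the value of $N$ can be read off from the upper envelope of a single particle.
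\end{example}

We need one more estimate. Write $\widetilde M_u=|\widetilde Z_u|$.

\begin{lemma}\label{lem:exp}
If $\widetilde Z_0=z$, $0<r\le1$ and $\lambda>0$, then
$$\E e^{\lambda\widetilde M_r}\le Ce^{\lambda^2r/2}\big(\exp(\lambda e^{-r/2}|z|)+e^{3\lambda}\big).$$
\end{lemma}

\begin{proof}
The function $\exp\big(\lambda e^{-(r-t)/2}x+\lambda^2(1-e^{-(r-t)})/2\big)$, $0\le t\le r$, is annihilated by $\partial_t+\cL$. Multiply it by a smooth cutoff that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Then apply Lemma \ref{lem:lyap} with $\ell=1$, $a=0$ and $D=Ce^{3\lambda+\lambda^2r/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
We may assume that $h(t)\to\infty$, because a bounded $h$ is dominated by an unbounded one with a divergent integral. The claims about particles concern tail events of $\widetilde Z$. By \eqref{eq:mix}, it is enough to prove them when $\widetilde Z$ is stationary. Let $x_k=h(e^k)$. By \eqref{eq:fbar} and monotonicity, $I(h)<\infty$ if and only if $\sum_kx_k^2\bar f(x_k)<\infty$.

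(i) For large $x$, an individual of $\widetilde Z$ located in $[x,\infty)$ stays above $x-1/x$ for a time $x^{-2}$ with probability at least $c$. We compare this with the mean time spent above $x-1/x$ during $[0,2]$ to get
$$cx^{-2}\,\P\Big(\max_{0\le u\le1}\widetilde M_u\ge x\Big)\le2N\bar f(x-1/x)\le C\bar f(x).$$
By the Borel--Cantelli lemma, $\widetilde M<x_k$ on $[k,k+1]$ for all large $k$.

(ii) Let $x(u)=x_{\lfloor u\rfloor+1}$, $a=\log(4N)$ and
$$E_u=\big\{\widetilde Z^j_u>x(u),\ \widetilde M_u\le x(u)+a/x(u)\big\}.$$
By \eqref{eq:fbar}, $\P(E_u)\ge\frac12\bar f(x(u))$ for $u\ge u_0$, if $u_0$ is large. Hence the means of
$$\Gamma_S=\int_{u_0}^Sx(u)^2\,\1_{E_u}\,du$$
tend to infinity as $S\to\infty$.

Condition on the past up to time $u$, and suppose that $E_u$ holds. Write $x'=x(u+r)$, so that $\widetilde M_u\le x'+a/x'$. For $r\le1$, apply Lemma \ref{lem:exp} with $\lambda=x'/4$. Since $1-e^{-r/2}\ge r/4$, the conditional probability of $E_{u+r}$ is at most $Ce^{-x'^2r/32}$. As $x'$ takes at most two values when $r\in[0,1]$, we have $\int_0^1x'^2e^{-x'^2r/32}dr\le C$.

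For $r>1$, apply \eqref{eq:mix} from time $u+1$ to the function $e^{\delta x'}\1_{E_{u+r}}$, and then Lemma \ref{lem:exp} with $\lambda=\delta$. The conditional probability of $E_{u+r}$ differs from $\P(E_{u+r})$ by at most
$$Ce^{-cr}\exp\big(-\delta(1-e^{-1/2})x'\big)\le Ce^{-cr}/x'^2 .$$
These two bounds give $\Var\Gamma_S\le C\,\E\Gamma_S$. By Chebyshev's inequality, $\Gamma_\infty=\infty$, a.s. So $E_u$ occurs for arbitrarily large $u$.

It remains to consider the spine. We have shown that the stopping times
$$\rho_k=\inf\{t\ge k:M_t\ge x(\log t)\sqrt t\}$$
are finite. By Brownian scaling and the event $(\ast)$ in the proof of Theorem \ref{thm:erg}, the rightmost individual at time $\rho_k$ becomes the ancestor of all particles with conditional probability at least $c$. Let $F_n$ be the event that the spine is at least $h(t)\sqrt t$ at some time $t\ge n$. Then $\P(F_n\mid\mathcal F_{\rho_k})\ge c$ for all $k\ge n$. L\'evy's zero--one law gives $\P(F_n)=1$.
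\end{proof}

\section{The fixed point equation for two particles}\label{sec:two}

Let two independent Brownian motions start from $1$. Let $\tau$ be the first time that one of them hits $0$, and let $Y$ be the position of the other one at that time. The coefficients studied in \cite[Sect.~8]{BKT1} are $A=Y^{-2}$ and $B=\tau Y^{-2}$. It is proved there that \eqref{eq:sfpe} has a unique solution. The change of variables of Section \ref{sec:BM} turns the equation into a case of Kwa\'snicki's theorem.

\begin{propo}\label{prop:two}
The solution has the inverse-gamma distribution with parameters $(\frac12,\frac12)$. That is, $X^{-1/2}$ is the modulus of a standard normal random variable. In particular,
$$\P(X<\eps)\sim\sqrt{2\eps/\pi}\;e^{-1/(2\eps)},\qquad\eps\to0^+.$$
\end{propo}

\begin{proof}
Let $X$ have the stated law and be independent of the two Brownian motions $W^1,W^2$. Given $X$, the processes
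$$u\mapsto W^i\big(X(e^u-1)\big)\big/\sqrt{Xe^u},\qquad i=1,2,$$
are independent copies of $\xi$ with $b(x)=x/2$, started from $X^{-1/2}$. The law of this starting point is proportional to $m$. When one copy is killed, the other is at $Y/\sqrt{X+\tau}=(AX+B)^{-1/2}$.

Kwa\'snicki \cite{Kw} proved that the passage from a common starting point to the position of the survivor preserves $m$. We recall the computation. If $\ell_t(v)$ is the density of the lifetime from $v$, then the image of $m$ has the following density with respect to $m$:
$$2\int_0^\infty\!\!\int\ell_t(v)\,k_t(v,x)\,m(dv)\,dt=2\int_0^\infty\ell_{2t}(x)\,dt=1 .$$
Hence $AX+B$ has the same law as $X$.
\end{proof}

\begin{remark}
For $N=2$ and every admissible $b$, the results of \cite{Kw} show that $\beta$ is proportional to $m$. Then $g$ is proportional to $T$, and \eqref{eq:up} is an equality. Proposition \ref{prop:twin} may be seen as the part of this exact structure that survives for all $N$.
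\end{remark}

\end{document}
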